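\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lemm}[theo]{Lemma}
\newtheorem{question}[theo]{Question}
\theoremstyle{remark}
\newtheorem{rema}[theo]{Remark}

\newcommand{\BC}{\mathbb{C}}
\newcommand{\BP}{\mathbb{P}}
\newcommand{\BQ}{\mathbb{Q}}
\newcommand{\CO}{\mathcal{O}}
\newcommand{\ch}{\mathrm{ch}}
\newcommand{\Kum}{\mathrm{Kum}}
\newcommand{\Oev}{\Omega_{\mathrm{even}}}

\title{Hook lengths and the cobordism classes of Hilbert schemes of
$K3$ surfaces and generalized Kummer varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle
\setcounter{section}{-1}

\begin{abstract}
We give a short proof of the theorem of Oberdieck, Song and Voisin that
the Hilbert schemes of points of a $K3$ surface freely generate the ring
of rational complex cobordism classes with vanishing odd Chern numbers,
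and that the generalized Kummer varieties do so too. We also recover
their two formulas for the top Chern character. Both come, by torus
localization, from the fact that a partition of $n$ has no hook of length
greater than $n$.
\end{abstract}

\section{Introduction}

Let $\Omega$ be the complex cobordism ring with rational coefficients,
graded by complex dimension. An element of $\Omega$ is determined by its
Chern numbers \cite{Milnor}. Call a Chern number \emph{odd} if the
monomial defining it contains some $c_i$ with $i$ odd, and let
$\Oev\subset\Omega$ be the subspace on which all odd Chern numbers
vanish. It contains the class of every compact complex manifold whose odd
Chern classes are rationally trivial. Holomorphic symplectic manifolds
have this property, since their tangent bundles are self-dual.

Beauville \cite{Beauville} constructed two series of such manifolds of
dimension $2n$. The first consists of the Hilbert schemes $S^{[n]}$ of a
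$K3$ surface $S$. The second consists of the generalized Kummer varieties
$\Kum_n(A)$ of a two-dimensional complex torus $A$, which are the fibers
over $0$ of the sum maps $A^{[n+1]}\to A$. For a partition
$I=(i_1,\ldots,i_k)$ put
\[
S^{[I]}=S^{[i_1]}\times\cdots\times S^{[i_k]},\qquad
\Kum_I(A)=\Kum_{i_1}(A)\times\cdots\times\Kum_{i_k}(A).
\]
The purpose of this paper is to give a simple proof of the following
result.

\begin{theo}[Oberdieck--Song--Voisin \cite{OSV}]\label{theomain}
{\rm (a)} The classes of the $S^{[I]}$, where $I$ runs over all
partitions, form a $\BQ$-basis of $\Oev$.

{\rm (b)} So do the classes of the $\Kum_I(A)$.
\end{theo}

In particular, the class of a compact hyper-K\"ahler manifold has a unique
rational expansion in either family. Write $\ch_k$ for the $k$-th Chern
character of the tangent bundle, and let $M(X)=\int_X\ch_{\dim X}$ be the
Milnor genus of $X$. As in \cite{OSV}, a classical argument reduces
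Theorem \ref{theomain} to the next statement.

\begin{theo}[\cite{OSV}]\label{theononzero}
For every $n\geq1$, the numbers $M(S^{[n]})$ and $M(\Kum_n(A))$ are
different from zero.
\end{theo}

The proof in \cite{OSV}, which is the only earlier one we know, computes
these numbers with Nakajima operators. It rests on the explicit formula
of Li, Qin and Wang \cite{LQW} for multiplication by tautological
classes. It then analyzes the commutators that can occur, evaluates a
double binomial sum, and treats the Kummer case by expanding the class of
$\Kum_n(A)$ in the Nakajima basis.

The proof below needs no description of the cohomology of Hilbert schemes.
Localization and the universality theorem of Ellingsrud, G\"ottsche and
Lehn \cite{EGL} express both Milnor genera through the values of a linear
functional $F_n$ on the monomials $t^{2n-2}$ and $t^{2n}$. For dimension
reasons, $F_n$ kills all monomials of lower degree. We may therefore test
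it on the polynomials $\prod_{j=1}^m(t^2-j^2)$ with $m=n-1$ and $m=n$
instead. For the torus preserving the symplectic form of $\BC^2$, only
the $n$ hook-shaped partitions contribute in the first case, and no
partition contributes in the second. The only sums left to evaluate are
$\sum_i\binom{n-1}{i}^2$ and $\sum_{j\le n}j^2$.

Several of the ideas come from earlier work. Computing Chern numbers of
Hilbert schemes on toric surfaces goes back to \cite{EGL}. The last
section of \cite{OSV} suggests approaching Theorem \ref{theononzero}
through well-chosen surfaces, and uses localization numerically for small
$n$. Our passage to Kummer varieties follows Nieper-Wi\ss kirchen
\cite{NW}, with the class of a point in place of his line bundle. The test
polynomials are those of the Okada--Panova hook formula, and Lemma
\ref{lemhook} is the elementary first step of its proofs in
\cite[Lemma 1]{Panova} and \cite{HX}; the formula itself is not used.
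Proposition \ref{propkey}(1) is a simple instance of the regularity
properties of logarithms of partition functions found in \cite{NY,NO}.
Equivariant methods are also applied to Chern characters of Hilbert
schemes in \cite{Boissiere} and, with a view to quasimodularity, in
\cite{QM}. The contribution of this paper is to combine the dimension
argument with the test polynomials, so that the two Milnor genera can be
read off together.

Section \ref{secsmall} records the first values of the Milnor genus.
Section \ref{secred} contains the reduction to Theorem \ref{theononzero},
which is proved in Section \ref{secproof}. We end with a remark and a
question.

\section{Theorem \ref{theononzero} in small dimension}\label{secsmall}

This section serves only as a check on the formulas proved later. When
the odd Chern classes vanish, Newton's identities give
\[
\ch_2=-c_2,\qquad \ch_4=\tfrac1{12}(c_2^2-2c_4),\qquad
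\ch_6=-\tfrac1{360}(c_2^3-3c_2c_4+3c_6).
\]
The known Chern numbers (see \cite{EGL,NW}) lead to the following values.
\[
\begin{array}{c|c|cc|cc}
n& &S^{[n]}&M&\Kum_n(A)&M\\ \hline
1&c_2&24&-24&24&-24\\
2&c_2^2,\ c_4&828,\ 324&15&756,\ 108&45\\
3&c_2^3,\ c_2c_4,\ c_6&36800,\ 14720,\ 3200&-\frac{56}{9}
 &30208,\ 6784,\ 448&-\frac{280}{9}
\end{array}
\]

\section{Reduction to Theorem \ref{theononzero}}\label{secred}

Theorem \ref{theomain} follows from Theorem \ref{theononzero} by the
following standard criterion.

\begin{prop}
For $i\geq1$, let $X_i$ be a compact complex manifold of dimension $2i$
with rationally trivial odd Chern classes and with $M(X_i)\neq0$. Then the
products $X_I=X_{i_1}\times\cdots\times X_{i_k}$, indexed by all
partitions $I$, form a basis of $\Oev$.
\end{prop}

\begin{proof}
The $X_I$ lie in $\Oev$ by the Whitney formula. In odd dimension every
Chern number is odd, so $\Oev$ is zero there. In dimension $2n$, the Chern
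numbers which are not odd are indexed by the partitions of $n$. Hence it
suffices to show that the $X_I$ with $|I|=n$ are linearly independent.

Let $I=(i_1,\ldots,i_k)$ and $J=(j_1,\ldots,j_l)$ be partitions of $n$.
Since the Chern character is additive,
\[
\int_{X_I}\ch_{2j_1}\cdots\ch_{2j_l}
=\sum_{\phi:\{1,\ldots,l\}\to\{1,\ldots,k\}}\ \prod_{a=1}^k\
\int_{X_{i_a}}\prod_{\phi(b)=a}\ch_{2j_b}.
\]
The term of $\phi$ vanishes unless $\sum_{\phi(b)=a}j_b=i_a$ for all $a$.
So the integral is zero unless $l>k$ or $J=I$, and for $J=I$ it is a
positive multiple of $\prod_aM(X_{i_a})$. If partitions are ordered by
length, the matrix of these integrals is triangular with nonzero diagonal.
\end{proof}

\section{Proof of Theorem \ref{theononzero}}\label{secproof}

Every $K3$ surface and every two-dimensional torus deforms to a projective
one, and $S^{[n]}$ and $\Kum_n(A)$ deform along with them. It is therefore
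enough to prove the two formulas of \cite{OSV}, which we state as follows.

\begin{theo}\label{theohilb}
Let $S$ be a smooth projective surface with $c_1(S)^2=0$. For $n\geq1$,
\[
M(S^{[n]})=(-1)^n\,\frac{c_2(S)}{24}\,\frac{(2n+2)!}{(2n-1)\,n!^4}.
\]
\end{theo}

\begin{theo}\label{theokum}
Let $A$ be an abelian surface. For $n\geq1$,
\[
M(\Kum_n(A))=(-1)^n\,\frac{(2n+2)!}{n!^4}.
\]
\end{theo}

We use three standard results. Let $G=(\BC^*)^2$ and write
$H^*_G(\mathrm{pt},\BQ)=\BQ[u,v]$.

\begin{itemize}
\item[(L)] \emph{Localization} \cite{AB}. Let $G$ act with finitely many
fixed points on a smooth projective variety $X$ of pure dimension $d$, and
let $\eta\in H^{2k}_G(X,\BQ)$. Then
$\int_X\eta=\sum_{p\in X^G}\eta|_p/e_p$, where $e_p$ is the product of the
tangent weights at $p$. The left side is a homogeneous polynomial of
degree $k-d$ in $u,v$. It is zero if $k<d$, and it is the ordinary
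integral if $k=d$.

\item[(W)] \emph{Tangent weights} \cite{ES}, \cite[Prop.~5.8]{Nakajima}.
Let $G$ act on $\BC^2$ with tangent weights $u,v$. The fixed points of
$(\BC^2)^{[n]}$ are the monomial ideals, indexed by the partitions
$\lambda$ of $n$. The multiset $W_\lambda$ of tangent weights at $\lambda$
consists of the two weights
\[
(l+1)u-av,\qquad -lu+(a+1)v
\]
for each box of $\lambda$, where $a$ and $l$ are the arm and leg lengths
of the box.

\item[(U)] \emph{Universality} \cite[Thm.~4.1]{EGL}. Let $S$ be a smooth
projective surface, not necessarily connected, and let
$\Xi\subset S^{[n]}\times S$ be the universal subscheme. For $E\in K(S)$
of constant rank put
$E^{[n]}=\mathrm{pr}_{1!}(\CO_\Xi\cdot\mathrm{pr}_2^*E)$. Fix $n$, the
rank of $E$, and a polynomial in the Chern classes of $T_{S^{[n]}}$ and
$E^{[n]}$. Its integral over $S^{[n]}$ is then a universal polynomial in
the numbers $c_1(S)^2$, $c_2(S)$, $c_1(S)c_1(E)$, $c_1(E)^2$, $c_2(E)$.
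\end{itemize}

\subsection{Combinatorial identities}

Put $e_\lambda=\prod_{w\in W_\lambda}w$. For $P\in\BQ[t]$ consider the
series
\[
Z=\sum_\lambda\frac{q^{|\lambda|}}{e_\lambda}=1+O(q),\qquad
N(P)=\sum_\lambda\frac{q^{|\lambda|}}{e_\lambda}\sum_{w\in W_\lambda}P(w),
\]
where $\lambda$ runs over all partitions. Define rational functions
$F_n(P)\in\BQ(u,v)$, linear in $P$, by
\[
uv\,\frac{N(P)}{Z}=\sum_{n\geq1}F_n(P)\,q^n .
\]
At $(u,v)=(1,-1)$ the two weights of a box become $\pm h$, where $h=a+l+1$
is its hook length. No $e_\lambda$ vanishes there, so all these series can
be evaluated at this point.

\begin{lemm}\label{lemhook}
Let $Q_m(t)=\prod_{j=1}^m(t^2-j^2)$, with $Q_0=1$. At $(u,v)=(1,-1)$ we
have, for $n\geq1$,
\[
F_n(Q_n)=0,\qquad F_n(Q_{n-1})=(-1)^{n-1}\frac{(2n)!\,(2n-2)!}{n!^4}.
\]
\end{lemm}

\begin{proof}
Only boxes with $h>m$ contribute to $N(Q_m)$. Since $h\leq|\lambda|$, we
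get $N(Q_m)=O(q^{m+1})$. This proves the first formula. It also shows that
$F_n(Q_{n-1})$ is minus the coefficient of $q^n$ in $N(Q_{n-1})$.

A partition of $n$ has a box with $h=n$ exactly when it is of the form
$(i+1,1^{n-1-i})$ with $0\leq i\leq n-1$. That box is then unique, and
$e_\lambda=(-1)^n\big(n\cdot i!\,(n-1-i)!\big)^2$. As
$Q_{n-1}(\pm n)=(2n-1)!/n$, we find
\[
F_n(Q_{n-1})
=(-1)^{n-1}\,\frac{2\,(2n-1)!}{n\cdot n!^2}\sum_{i=0}^{n-1}\binom{n-1}{i}^2
=(-1)^{n-1}\,\frac{(2n)!}{n^2\,n!^2}\binom{2n-2}{n-1},
\]
which is the second formula.
\end{proof}

\subsection{Hilbert schemes of points}

Let $S$ be a smooth projective surface and let $x\in S$. Let
$\theta\in H^4(S^{[n]},\BQ)$ be the restriction of $[\Xi]=\ch_2(\CO_\Xi)$
to $S^{[n]}\times\{x\}$. By the projection formula,
$\theta=\ch_2(\CO_x^{[n]})$. Since $\Xi$ is flat over $S^{[n]}$, the class
$\ch_2(\CO_\Xi)$ commutes with base change. Thus for a family of
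subschemes over a smooth base, $[\Xi]$ pulls back to the fundamental class
of the family.

\begin{prop}\label{propkey}
Let $n\geq1$ and $F_{n,k}=F_n(t^k/k!)$.

{\rm (1)} $F_{n,k}$ is a symmetric polynomial in $u,v$, homogeneous of
degree $k-2n+2$. Hence $F_{n,k}=0$ for $k<2n-2$, and there are rational
numbers $\alpha_n,\beta_n,\gamma_n$ with
\[
F_{n,2n-2}=\gamma_n,\qquad F_{n,2n}=\alpha_n(u+v)^2+\beta_n\,uv .
\]

{\rm (2)} For every smooth projective surface $S$,
\begin{align}
M(S^{[n]})&=\alpha_n\,c_1(S)^2+\beta_n\,c_2(S),\label{eqM}\\
\int_{S^{[n]}}\theta\,\ch_{2n-2}&=n\gamma_n+M(S^{[n-1]}).\label{eqtheta}
\end{align}
\end{prop}

\begin{proof}
Assume first that $S$ is a disjoint union of copies of $\BP^2$ and
$\BP^1\times\BP^1$, with the standard action of $G$. Let $x_1,\ldots,x_r$
be the fixed points and take $x=x_1$, so that $\theta$ is defined
equivariantly. Each $x_i$ is the origin of an invariant chart $\BC^2$ with
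linearly independent weights $u_i,v_i$.

A fixed subscheme $\xi$ is supported on the $x_i$, so it corresponds to an
$r$-tuple of partitions $(\lambda_1,\ldots,\lambda_r)$. By (W), the
tangent weights at $\xi$ form the union of the multisets
$W_{\lambda_i}(u_i,v_i)$. The class $[\Xi]$ restricts to
$\sum_i|\lambda_i|\,[x_i]$ on $\{\xi\}\times S$, whence
\[
\theta|_\xi=u_1v_1\,|\lambda_1| .
\]

Fix $k\geq0$. Let $Z_i$ and $f_i$ be the series $Z$ and $N(t^k/k!)/Z$ with
$(u_i,v_i)$ substituted for $(u,v)$. Put $Y=Z_2\cdots Z_r$ and
$D=q\frac{d}{dq}$, and write
$\langle\eta\rangle=\sum_{n\geq0}q^n\int_{S^{[n]}}\eta$ for the series of
equivariant integrals. In (L) the sums over the different $\lambda_i$
separate, and the factor $|\lambda_1|$ amounts to applying $D$ to the sum
over $\lambda_1$. We obtain
\begin{align*}
\langle1\rangle&=YZ_1,&
\langle\ch_k\rangle&=YZ_1\sum_{i\geq1}f_i,\\
\langle\theta\rangle&=u_1v_1\,Y\,DZ_1,&
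\langle\theta\,\ch_k\rangle
&=u_1v_1\,Y\Big(D(Z_1f_1)+(DZ_1)\sum_{i\geq2}f_i\Big).
\end{align*}
For degree reasons, $\int_{S^{[n]}}1=0$ if $n\geq1$ and
$\int_{S^{[n]}}\theta=0$ if $n\geq2$. Moreover $\theta$ is zero on
$S^{[0]}$ and is the class of $x$ on $S^{[1]}$. So $\langle1\rangle=1$ and
$\langle\theta\rangle=q$. With the Leibniz rule, the two formulas on the
right become
\[
\langle\ch_k\rangle=\sum_if_i,\qquad
\langle\theta\,\ch_k\rangle=u_1v_1\,Df_1+q\,\langle\ch_k\rangle .
\]
Taking the coefficients of $q^n$ gives
\begin{align}
\int_{S^{[n]}}\ch_k&=\sum_i\frac{F_{n,k}(u_i,v_i)}{u_iv_i},\label{eqloc1}\\
\int_{S^{[n]}}\theta\,\ch_k
&=n\,F_{n,k}(u_1,v_1)+\int_{S^{[n-1]}}\ch_k.\label{eqloc2}
\end{align}

Both integrals in \eqref{eqloc2} are homogeneous polynomials of degree
$k-2n+2$. As $u_1,v_1$ are independent linear forms, the same holds for
$F_{n,k}$. By (W), exchanging $u$ and $v$ has the same effect as
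transposing partitions, so $F_{n,k}$ is symmetric. This proves (1).

Formula \eqref{eqtheta} is now \eqref{eqloc2} for $k=2n-2$. Formula
\eqref{eqM} is \eqref{eqloc1} for $k=2n$, by (L) applied to $S$ itself.
So (2) holds for the surfaces considered so far.

Finally let $S$ be arbitrary. The class $\CO_x$ has rank $0$, $c_1=0$ and
$\int_Sc_2=-1$. By (U), each side of \eqref{eqM} and \eqref{eqtheta} is a
universal polynomial in $(c_1(S)^2,c_2(S))$. We have proved both
identities at the points $i\,(9,3)+j\,(8,4)$ for all integers $i,j\geq1$.
These points are Zariski dense in the plane, so the identities hold for
all $S$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{theohilb}]
By Proposition \ref{propkey}(1), $F_n$ vanishes on polynomials of degree
less than $2n-2$. Modulo such polynomials,
\[
Q_{n-1}\equiv t^{2n-2},\qquad
Q_n\equiv t^{2n}-\frac{n(n+1)(2n+1)}{6}\,t^{2n-2}.
\]
Apply $F_n$ and evaluate at $(u,v)=(1,-1)$. By Lemma \ref{lemhook}, the
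first congruence gives
\begin{equation}\label{eqgamma}
\gamma_n=(-1)^{n-1}\frac{(2n)!}{n!^4},
\end{equation}
and the second gives
\[
0=-(2n)!\,\beta_n-\frac{n(n+1)(2n+1)}{6}\,(2n-2)!\,\gamma_n .
\]
Therefore
\[
\beta_n=-\frac{(2n+2)(2n+1)}{24\,(2n-1)}\,\gamma_n
=\frac{(-1)^n}{24}\,\frac{(2n+2)!}{(2n-1)\,n!^4},
\]
and the theorem follows from \eqref{eqM}.
\end{proof}

\subsection{Generalized Kummer varieties}

\begin{proof}[Proof of Theorem \ref{theokum}]
Put $m=n+1$ and $K=\Kum_n(A)\subset A^{[m]}$. The Chern numbers of $A$
vanish, so $M(A^{[n]})=0$ by \eqref{eqM}. Then \eqref{eqtheta} gives
\[
\int_{A^{[m]}}\theta\,\ch_{2n}=m\,\gamma_m .
\]
The translation map $\nu:A\times K\to A^{[m]}$, $(y,\xi)\mapsto y+\xi$, is
the base change of multiplication by $m$ on $A$ along the sum map. It is
thus \'etale of degree $m^4$. Since $T_A$ is trivial, $\nu^*\ch_{2n}$ is
the pull-back of the top degree class $\ch_{2n}(T_K)$.

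For $\xi\in K$, the fundamental cycle in $A\times A$ of the family
$(y+\xi)_{y\in A}$ is a sum of $m$ graphs of translations, counted with
multiplicity. Each graph meets $A\times\{x\}$ transversally in one point.
Hence $\nu^*\theta$ has degree $m$ on $A\times\{\xi\}$, and
\[
m\,M(K)=\int_{A\times K}\nu^*(\theta\,\ch_{2n})=m^4\cdot m\,\gamma_m .
\]
By \eqref{eqgamma} we conclude that
$M(K)=(n+1)^4\gamma_{n+1}=(-1)^n(2n+2)!/n!^4$.
\end{proof}

A $K3$ surface has $c_1=0$ and $c_2=24$, so Theorems \ref{theononzero} and
\ref{theomain} are proved.

\section{Remarks and open questions}

\begin{rema}
The Okada--Panova formula is a by-product of the argument. At
$(u,v)=(1,-1)$, the number $F_n(Q_m)$ vanishes for $n\leq m$ because the
hooks are too short. It vanishes for $n\geq m+2$ by Proposition
\ref{propkey}(1). Thus $N(Q_m)=-F_{m+1}(Q_m)\,q^{m+1}Z$. The classical
identity $\sum_{|\lambda|=n}\prod h^{-2}=1/n!$ says that $Z=e^{-q}$ at this
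point. So Lemma \ref{lemhook} gives, for $n>m$,
\[
\sum_{|\lambda|=n}\frac{\sum Q_m(h)}{\prod h^2}
=\frac{(2m)!\,(2m+2)!}{2\,(m+1)!^4\,(n-m-1)!},
\]
where $h$ runs over the hook lengths of $\lambda$. This is equivalent to
\cite[Thm.~1]{Panova}.
\end{rema}

The coefficient $\alpha_n$ of $c_1(S)^2$ in \eqref{eqM} plays no role in
Theorem \ref{theomain}, and the specialization $u+v=0$ does not see it.
Its computation is posed as a problem in \cite{OSV}. By Proposition
\ref{propkey} it is the value of the polynomial $F_{n,2n}$ at $(1,0)$.

\begin{question}
Can $\alpha_n$ be determined in a similar way, by choosing test
polynomials adapted to another specialization of $(u,v)$?
\end{question}

\end{document}
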